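\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcounter{theoremintro}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}[theoremintro]{Theorem}
\newtheorem{corollaryi}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitioni}[theoremintro]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{nosep}
\setenumerate[1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
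\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\Ab}{A^{\omega,\mathrm{b}}}
\newcommand{\Tw}{\overline{T_\omega(A)}^{w^*}}

\title{The tracial local-to-global principle for \cstar-dynamics via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Szab\'o and Wouters that equivariant uniform property Gamma implies the tracial local-to-global principle for \cstar-dynamical systems.
The error of a candidate solution is an affine function of the trace, property Gamma allows us to average such errors, and a separating hyperplane shows that some average is uniformly small.
Neither complemented partitions of unity nor F{\o}lner sets are needed, and the principle turns out to hold for all countable discrete groups.
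As an application, we recover their characterization of equivariant $\cZ$-stability for actions of amenable groups.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this article is to give an elementary proof of a basic tool in the structure theory of group actions on finite \cstar-algebras.
Much of this theory draws on von Neumann algebras.
A tracial state $\tau$ on a \cstar-algebra $A$ gives rise to the finite von Neumann algebra $\pi_\tau(A)''$, where the theorems of Connes \cite{Connes} and Ocneanu \cite{Ocneanu} are at hand.
These yield estimates in the single seminorm $\|\cdot\|_{2,\tau}$, whereas arguments in the style of Matui--Sato \cite{MS} require estimates that are uniform in $\tau$.
A \emph{tracial local-to-global principle} closes this gap: it says that polynomial equations which can be approximately solved at each trace can be approximately solved at all traces simultaneously.

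Castillejos, Evington, Tikuisis, White and Winter proved such a principle for nuclear \cstar-algebras with uniform property Gamma \cite[Lemma 4.1]{CETWW}, and nuclearity was later removed in \cite{CCEGSTW}.
Gardella, Hirshberg and Vaccaro \cite{GHV} introduced an equivariant form of property Gamma and obtained a dynamical principle when the orbits of traces have bounded size.
For amenable groups, Szab\'o and Wouters \cite{SW} removed all restrictions on the traces.
Their work supplies the last step in the recent preprint \cite{OAI} on automatic equivariant Jiang--Su stability, and Gardella \cite{Gardella} has added a new averaging lemma in order to use it for amenable actions of non-amenable groups.
In this introduction we only discuss unital \cstar-algebras, and write $A^\omega$ for the uniform tracial ultrapower and $T_\omega(A)$ for its set of limit traces.

\begin{definitioni}[cf.\ \cite{GHV,SW}]\label{def:A}
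An action $\alpha:G\acts A$ of a countable discrete group on a separable unital \cstar-algebra with $T(A)\neq\emptyset$ has \emph{equivariant uniform property Gamma} if, for each $k\geq2$, the algebra $(A^\omega\cap A')^{\alpha^\omega}$ contains pairwise orthogonal projections $p_1,\dots,p_k$ with
\[
\tau(ap_j)=\tfrac1k\tau(a),\qquad a\in A,\ \tau\in T_\omega(A),\ j\leq k.
\]
\end{definitioni}

For $G$ amenable and $A$ simple and nuclear, the following is \cite[Theorem B]{SW}.
Here $\pi_\tau^{\alpha^\omega}=\bigoplus_{g\in G}\pi_\tau\circ\alpha^\omega_{g^{-1}}$.

\begin{theoremi}\label{thm:B}
Let $G$ be any countable discrete group and let $\alpha:G\acts A$ have equivariant uniform property Gamma.
Let $\delta:G\acts D$ be an action on a separable \cstar-algebra, $B\subseteq D$ an invariant \cstar-subalgebra, and $\varphi:(B,\delta)\to(A^\omega,\alpha^\omega)$ an equivariant $*$-homomorphism.
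Then $\varphi$ has an extension to an equivariant $*$-homomorphism $D\to A^\omega$ precisely when, for each $\tau\in\Tw$, the map $\pi_\tau^{\alpha^\omega}\circ\varphi$ has an extension to an equivariant $*$-homomorphism $D\to\pi_\tau^{\alpha^\omega}(A^\omega)''$.
\end{theoremi}

The general forms of the principle are \cite[Theorems 4.2 and 4.6]{SW}.
We prove both, again without amenability, as Theorems \ref{thm:ltg} and \ref{thm:extension}.

Like all earlier proofs known to us, the one in \cite{SW} passes through \emph{complemented partitions of unity} (CPoU).
These are central projections, each of which is concentrated where one of the local solutions is good.
In the dynamical setting they are built from the weak CPoU of \cite{CCEGSTW} by F{\o}lner averaging, conversion of positive elements into projections, orthogonalization, and an iteration that keeps track of the loss of invariance.
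The resulting projections are only almost invariant and only almost sum to one, so the equations must also be reduced to a special form.

Our observation is that the projections do not have to be adapted to the local solutions at all.
The squared error of a tuple $y$ is a continuous affine function $E_y$ of the trace.
If at each trace some $E_y$ is small, then by Hahn--Banach some average $\frac1k\sum_jE_{y^j}$ is small at all traces.
If $p_1,\dots,p_k$ come straight from the definition of property Gamma, then this average is \emph{equal} to the error of $\sum_jp_jy^j$.
Apart from a diagonal argument, this is the whole proof.

Each of the two steps has precedents.
Hahn--Banach arguments for affine functions of traces appear in work of Ozawa \cite{Ozawa} and in \cite{GGKNV,CCEGSTW}, and the abstract statement behind ours is the minimax theorem of Fan \cite{Fan}.
The closest of these is \cite[Sections 1.3 and 1.4]{CCEGSTW}, where the method is applied to affine conditions over convex sets, and CPoU is brought in for conditions that are not affine.
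Realizing convex combinations by cutting with commuting projections underlies Brown's convex structure on spaces of embeddings \cite{Brown}, and it is used with property Gamma in \cite[Lemma 2.4]{CETWW}.
What we add is that the second step makes the first applicable to arbitrary equivariant polynomial equations.

The argument works for any compact convex set of traces.
This also shortens the route to the main application in \cite{SW}, which we obtain in its full generality, with unbounded traces allowed, in Theorem \ref{thm:Z}.

\begin{corollaryi}[{cf.\ \cite[Corollary C]{SW}}]\label{cor:C}
Let $A$ be a separable unital simple nuclear $\cZ$-stable \cstar-algebra with $T(A)\neq\emptyset$.
For actions of countable amenable groups on $A$, equivariant uniform property Gamma and equivariant $\cZ$-stability are equivalent.
\end{corollaryi}

No result of \cite{SW} is used in our proofs.
Beyond textbook facts, Sections 1--3 rely only on Kirchberg's $\e$-test.
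The application in Section 4 needs the same Ocneanu-type theorem and the same form of property (SI) as in \cite{SW}, and it is only there that amenability is assumed.

\section{Preliminaries}

\begin{notation}
We fix a countable discrete group $G=\{g_1,g_2,\dots\}$ and free ultrafilters $\omega,\kappa$ on $\N$.
The tracial state space of a \cstar-algebra $A$ is $T(A)$, with the weak-$*$ topology.
We write $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$ and $\|x\|_{2,X}=\sup_{\tau\in X}\|x\|_{2,\tau}$ for $X\subseteq T(A)$, and abbreviate $\|x\|_{2,u}=\|x\|_{2,T(A)}$.
We freely use that (positive) contractions in a quotient lift to (positive) contractions.
\end{notation}

\begin{definition}
Let $A$ be a $\sigma$-unital \cstar-algebra for which $T(A)$ is non-empty and compact.
In the notation of \cite{SW}, its \emph{uniform bounded tracial ultrapower} is
\[
\Ab=\ell^\infty(A)\big/\{(x_n)_n\mid \lim_{n\to\omega}\|x_n\|_{2,u}=0\}.
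\]
(This is the algebra called $A^\omega$ in the introduction.)
An action $\alpha:G\acts A$ induces $\alpha^\omega:G\acts\Ab$.
A sequence $(\tau_n)_n$ in $T(A)$ induces the \emph{limit trace} $[(x_n)_n]\mapsto\lim_{n\to\omega}\tau_n(x_n)$, and $T_\omega(A)$ denotes the set of limit traces.
\end{definition}

If $(e_n)_n$ is an increasing approximate unit of $A$, then $\tau(e_n)\to1$ uniformly on $T(A)$ by Dini's theorem.
Thus $(e_n)_n$ represents a unit for $\Ab$, and limit traces are states.
Since $T(A)$ is convex, so is $T_\omega(A)$.
Hence \emph{$\Tw$ is a compact convex subset of $T(\Ab)$}.
Choosing traces $\tau_n$ that nearly attain the suprema, we see that for $x=[(x_n)_n]$,
\begin{equation}\label{eq:sup}
\sup_{\tau\in T_\omega(A)}|\tau(x)|=\lim_{n\to\omega}\sup_{\tau\in T(A)}|\tau(x_n)|
\quad\text{and}\quad
\|x\|_{2,T_\omega(A)}=\lim_{n\to\omega}\|x_n\|_{2,u}.
\end{equation}
In particular, $\|\cdot\|_{2,T_\omega(A)}$ is a norm.

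\begin{definition}
Let $\beta:G\acts M$ be an action on a \cstar-algebra.
A \emph{$G$-$*$-polynomial over $M$} in variables $z_1,z_2,\dots$ is a finite linear combination $h$ of non-empty words, whose letters are elements of $M$ (the \emph{coefficients}) and symbols $g\cdot z_i$ or $(g\cdot z_i)^*$ with $g\in G$.
For a tuple $y=(y_i)_i$ in $M$, we obtain $h(y)\in M$ by substituting $\beta_g(y_i)$ for $g\cdot z_i$.\footnote{In \cite{SW} the coefficients are written as additional variables, which are evaluated at a fixed sequence. This gives the same equations.}
\end{definition}

\begin{lemma}[{Kirchberg's $\e$-test, \cite[Lemma 3.1]{KR}}]\label{lem:test}
Let $Y_n$ be non-empty sets and $f_n^{(m)}:Y_n\to[0,\infty)$ functions, for $m,n\in\N$.
Assume that for all $\e>0$ and $\ell\in\N$, some $(y_n)_n\in\prod_nY_n$ satisfies $\lim_{n\to\omega}f_n^{(m)}(y_n)<\e$ for $m\leq\ell$.
Then some $(y_n)_n\in\prod_nY_n$ satisfies $\lim_{n\to\omega}f_n^{(m)}(y_n)=0$ for all $m$.
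\end{lemma}

The last preliminary is a classical fact of convexity; cf.\ \cite{Fan}.

\begin{lemma}\label{lem:HB}
Let $X$ be a non-empty compact convex set, $\mathcal F$ a family of continuous affine functions $X\to\R$, and $c\in\R$.
Assume that for each $\tau\in X$ there is $f\in\mathcal F$ with $f(\tau)<c$.
Then there are $f_1,\dots,f_k\in\mathcal F$, not necessarily distinct, with $\frac1k\sum_{j=1}^kf_j<c$ everywhere on $X$.
\end{lemma}
\begin{proof}
By compactness, there are $f_1,\dots,f_d\in\mathcal F$ such that the sets $\{f_j<c\}$ cover $X$.
The image of $X$ under $(f_1,\dots,f_d)$ is then a compact convex subset of $\R^d$ that misses the closed convex set $[c,\infty)^d$.
So there is a non-zero $\lambda\in\R^d$ with
\[
\max_{\tau\in X}\sum_j\lambda_jf_j(\tau)<\inf_{w\in[c,\infty)^d}\sum_j\lambda_jw_j.
\]
The infimum is finite, which forces $\lambda_j\geq0$ for all $j$.
After rescaling so that $\sum_j\lambda_j=1$, it equals $c$.
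As the inequality is strict, we may perturb the weights $\lambda_j$ to be rational, say with common denominator $k$.
Now list each $f_j$ exactly $k\lambda_j$ times.
\end{proof}

\section{Equivariant uniform property Gamma}

We recall the hypothesis of the general local-to-global principle, and then single out the part of it that our argument uses.

\begin{definition}[{\cite[Definition 2.3]{SW}}]\label{def:local}
Let $A$ be $\sigma$-unital with $T(A)$ non-empty and compact.
An action $\alpha:G\acts A$ has \emph{local equivariant property Gamma with respect to bounded traces} if the following holds.
Given $k\in\N$ and a $\|\cdot\|_{2,T_\omega(A)}$-separable set $S\subseteq\Ab$, there are pairwise orthogonal projections $p_1,\dots,p_k\in(\Ab)^{\alpha^\omega}\cap S'$ with $\tau(p_js)=\frac1k\tau(s)$ for all $s\in S$, $\tau\in T_\omega(A)$ and $j\leq k$.
\end{definition}

\begin{definition}\label{def:relative}
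Let $M$ be a unital \cstar-algebra and $X\subseteq T(M)$.
An action $\beta:G\acts M$ has \emph{property Gamma relative to $X$} if, for each $k\in\N$ and each finite set $S\subseteq M$, there are pairwise orthogonal projections $p_1,\dots,p_k\in M^\beta\cap S'$ with sum $1$ such that
\[
\tau(p_js)=\tfrac1k\tau(s),\qquad s\in S,\ \tau\in X,\ j\leq k.
\]
\end{definition}

\begin{remark}\label{rem:relative}
If we include $1$ in the set $S$ of Definition \ref{def:local}, then the projection $1-\sum_jp_j$ vanishes under all limit traces and is therefore zero.
The trace identities pass to weak-$*$ limits.
So Definition \ref{def:local} implies that $\alpha^\omega$ has property Gamma relative to $\Tw$.
\end{remark}

The passage from Definition \ref{def:A} to Definition \ref{def:local} is a routine reindexation (cf.\ \cite[Proposition 2.4]{SW}), which we write out for completeness.

\begin{prop}\label{prop:reindex}
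Let $A$ be separable with $T(A)$ non-empty and compact, and let $\alpha:G\acts A$ be an action.
Assume that for each $k$ there are pairwise orthogonal projections $p_1,\dots,p_k\in(\Ab\cap A')^{\alpha^\omega}$ with $\tau(p_ja)=\frac1k\tau(a)$ for all $a\in A$, $\tau\in T_\omega(A)$ and $j\leq k$.
Then $\alpha$ has local equivariant property Gamma with respect to bounded traces.
\end{prop}
\begin{proof}
The conditions on $s$ in Definition \ref{def:local} pass to $\|\cdot\|_{2,T_\omega(A)}$-limits, so it is enough to treat a countable set $S=\{s_1,s_2,\dots\}$.
Represent $s_r$ by a bounded sequence $(s_{r,n})_n$ and $p_j$ by a sequence $(p_{j,l})_l$ of positive contractions.
Fix $n$.
By \eqref{eq:sup}, for $i,j\leq k$ and $r\leq n$ the quantities
\begin{gather*}
\|p_{i,l}p_{j,l}-\delta_{ij}p_{j,l}\|_{2,u},\qquad
\|\alpha_{g_r}(p_{j,l})-p_{j,l}\|_{2,u},\\
\|[p_{j,l},s_{r,n}]\|_{2,u},\qquad
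\sup_{\tau\in T(A)}\big|\tau(p_{j,l}s_{r,n})-\tfrac1k\tau(s_{r,n})\big|
\end{gather*}
tend to $0$ as $l\to\omega$.
Choose $l=l(n)$ so that all of them are below $1/n$.
The sequences $(p_{j,l(n)})_n$ represent the required projections.
\end{proof}

\section{Dynamical tracial local-to-global principle}

We now come to the main result, which we first state for polynomial equations.
For amenable $G$ it is \cite[Theorem 4.2]{SW}.

\begin{theorem}\label{thm:ltg}
Let $A$ be a $\sigma$-unital \cstar-algebra with $T(A)$ non-empty and compact.
Let $\alpha:G\acts A$ be an action of a countable discrete group that has local equivariant property Gamma with respect to bounded traces.
Let $h_1,h_2,\dots$ be $G$-$*$-polynomials over $\Ab$.
Assume that for all $\e>0$, $\ell\in\N$ and $\tau\in\Tw$, there is a sequence $y^\tau$ of contractions in $\Ab$ with
\[
\|h_m(y^\tau)\|_{2,\tau}<\e,\qquad m\leq\ell.
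\]
Then there is a sequence $y$ of contractions in $\Ab$ with $h_m(y)=0$ for all $m\in\N$.
\end{theorem}

The heart of the proof is the following exchange of an infimum and a supremum.

\begin{lemma}\label{lem:minimax}
Let $M$ be a unital \cstar-algebra and $X\subseteq T(M)$ a non-empty compact convex set.
Let $\beta:G\acts M$ have property Gamma relative to $X$, and let $h_1,\dots,h_\ell$ be $G$-$*$-polynomials over $M$ in the variables $z_1,\dots,z_r$.
For an $r$-tuple $y$ of contractions in $M$, put
\[
E_y(\tau)=\sum_{m=1}^\ell\tau\big(|h_m(y)|^2\big),\qquad\tau\in X.
\]
Then
\[
\inf_y\,\sup_{\tau\in X}E_y(\tau)=\sup_{\tau\in X}\,\inf_yE_y(\tau).
\]
\end{lemma}
\begin{proof}
The inequality ``$\geq$'' is trivial.
Let $c$ be larger than the right-hand side.
Each $E_y$ is continuous and affine, so Lemma \ref{lem:HB} gives tuples of contractions $y^1,\dots,y^k$ with
\[
\frac1k\sum_{j=1}^kE_{y^j}(\tau)<c,\qquad\tau\in X.
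\]
Let $S$ be the finite set consisting of the entries $y^j_i$, the elements $|h_m(y^j)|^2$, and the values $w(y^j)$ of all letters $w$ that occur in $h_1,\dots,h_\ell$.
Choose $p_1,\dots,p_k\in M^\beta\cap S'$ as in Definition \ref{def:relative}, and set
\[
y_i=\sum_{j=1}^kp_jy_i^j,\qquad i\leq r.
\]
These are contractions, as the $p_j$ are pairwise orthogonal and commute with $S$.
Each of the letters $w$ satisfies
\[
w(y)=\sum_{j=1}^kp_j\,w(y^j).
\]
For a coefficient this holds because $\sum_jp_j=1$, and for $g\cdot z_i$ and its adjoint it holds because $\beta_g(p_j)=p_j$.
Since the $p_j$ are pairwise orthogonal projections commuting with $S$, this identity is preserved under linear combinations, products and adjoints.
Therefore $|h_m(y)|^2=\sum_jp_j|h_m(y^j)|^2$, and for all $\tau\in X$ we get
\[
E_y(\tau)=\sum_{m=1}^\ell\sum_{j=1}^k\tau\big(p_j|h_m(y^j)|^2\big)=\frac1k\sum_{j=1}^kE_{y^j}(\tau)<c.\qedhere
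\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ltg}]
By Remark \ref{rem:relative}, Lemma \ref{lem:minimax} applies to $M=\Ab$, $X=\Tw$ and $h_1,\dots,h_\ell$, for any $\ell$.
The right-hand side in the lemma is zero by assumption.
So for all $\e>0$ and $\ell\in\N$ there is a sequence $y$ of contractions with $\|h_m(y)\|_{2,T_\omega(A)}<\e$ for $m\leq\ell$.

Represent each coefficient of $h_m$ by a bounded sequence in $A$, and let $h_{m,n}$ be the polynomial over $A$ formed with the $n$-th terms.
Let $Y_n$ be the set of sequences of contractions in $A$, and put $f_n^{(m)}=\|h_{m,n}(\,\cdot\,)\|_{2,u}$.
By \eqref{eq:sup}, we have just verified the hypothesis of Lemma \ref{lem:test}, and its conclusion is an exact solution.
\end{proof}

To turn this into a statement about extensions of $*$-homomorphisms, we use the representations from \cite[Notation 4.4]{SW}.

\begin{notation}
Let $\beta:G\acts M$ be an action on a unital \cstar-algebra and let $\tau\in T(M)$ have GNS representation $(\pi_\tau,H_\tau)$.
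Put
\[
\pi_\tau^\beta=\bigoplus_{g\in G}\pi_\tau\circ\beta_{g^{-1}}\quad\text{and}\quad N_\tau=\pi_\tau^\beta(M)''\subseteq\prod_{g\in G}\pi_\tau(M)''.
\]
Left translation on $\ell^2(G,H_\tau)$ implements $\beta$, which thus extends to an action on $N_\tau$.
Fix weights $c_g>0$ with sum $1$.
The corresponding average of the coordinate traces is a faithful normal tracial state $\tilde\tau$ on $N_\tau$, and it satisfies $\tilde\tau\circ\pi_\tau^\beta\geq c_{1_G}\tau$.
On bounded sets, $\|\cdot\|_{2,\tilde\tau}$ induces the strong-$*$ topology.
Hence $\beta$ also induces an action on the tracial ultrapower $N_\tau^\kappa\supseteq N_\tau$.
We evaluate polynomials over $M$ in $N_\tau$ and $N_\tau^\kappa$ by applying $\pi_\tau^\beta$ to their coefficients.
\end{notation}

\begin{lemma}\label{lem:Kaplansky}
Suppose that $G$-$*$-polynomials $h_1,\dots,h_\ell$ over $M$ vanish on a common tuple of contractions in $N_\tau^\kappa$.
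Then for each $\e>0$ there is a tuple $y$ of contractions in $M$ with $\|h_m(y)\|_{2,\tau}<\e$ for $m\leq\ell$.
\end{lemma}
\begin{proof}
Represent the given tuple by a sequence of tuples of contractions in $N_\tau$.
A suitable term $y'$ of this sequence satisfies $\|h_m(y')\|_{2,\tilde\tau}^2<c_{1_G}\e^2$ for $m\leq\ell$.
Evaluation of $h_m$ is strong-$*$ continuous on tuples of contractions, so by Kaplansky's density theorem we may assume that $y'$ lies in $\pi_\tau^\beta(M)$.
Lift $y'$ to a tuple $y$ of contractions in $M$ and use $c_{1_G}\tau\leq\tilde\tau\circ\pi_\tau^\beta$.
\end{proof}

For amenable $G$, the next result is \cite[Theorem 4.6]{SW}.
We derive it from Theorem \ref{thm:ltg} in essentially the same way as is done there.

\begin{theorem}\label{thm:extension}
Let $A$ and $\alpha$ be as in Theorem \ref{thm:ltg}.
Let $\delta:G\acts D$ be an action on a separable \cstar-algebra, $B\subseteq D$ an invariant \cstar-subalgebra, and $\varphi:(B,\delta)\to(\Ab,\alpha^\omega)$ an equivariant $*$-homomorphism.
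The following are equivalent:
\begin{enumerate}
\item For each $\tau\in\Tw$, the map $\pi_\tau^{\alpha^\omega}\circ\varphi$ extends to an equivariant $*$-homomorphism $D\to\big(\pi_\tau^{\alpha^\omega}(\Ab)''\big)^\kappa$.
\item The map $\varphi$ extends to an equivariant $*$-homomorphism $D\to\Ab$.
\end{enumerate}
\end{theorem}
\begin{proof}
Composing with $\pi_\tau^{\alpha^\omega}$ shows that (2) implies (1).
For the converse, choose a countable dense $\delta$-invariant $\Q[i]$-$*$-subalgebra $C\subseteq D$ with $C\cap B$ dense in $B$.
Take a variable $z_c$ for each $c\in C$ and write $Z_c=\|c\|z_c$.
Consider the countably many polynomials
\[
Z_{\lambda c+d}-\lambda Z_c-Z_d,\quad Z_{cd}-Z_cZ_d,\quad Z_{c^*}-Z_c^*,\quad Z_{\delta_g(c)}-g\cdot Z_c,\quad Z_b-\varphi(b),
\]
where $c,d\in C$, $\lambda\in\Q[i]$, $g\in G$ and $b\in C\cap B$.
By (1), they have a common zero consisting of contractions in each $N_\tau^\kappa$.
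By Lemma \ref{lem:Kaplansky} and Theorem \ref{thm:ltg}, they have a common zero $(y_c)_c$ consisting of contractions in $\Ab$.
Then $c\mapsto\|c\|y_c$ is a contractive, $\Q[i]$-linear, equivariant $*$-homomorphism on $C$ that agrees with $\varphi$ on $C\cap B$.
Its continuous extension to $D$ is the map we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The ``only if'' part follows by composing with $\pi_\tau^{\alpha^\omega}$.
The ``if'' part follows from Proposition \ref{prop:reindex} and Theorem \ref{thm:extension}, since $N_\tau\subseteq N_\tau^\kappa$.
\end{proof}

\begin{remark}
F{\o}lner sets are needed in \cite{SW} to make a partition of unity that is adapted to the local solutions almost invariant.
In Lemma \ref{lem:minimax}, the only thing adapted to the local solutions is a choice of scalar weights, and these are invariant for free.
It does matter that local solutions are assumed to exist at every point of a convex set of traces, and not merely at its extreme points.
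This is also what is assumed in \cite{SW}.
\end{remark}

\section{Equivariant Jiang--Su stability}

In this section we apply Lemma \ref{lem:minimax} directly to the tracial central sequence algebra, and so recover \cite[Theorem 5.7]{SW}.
This avoids the iterated ultrapower used there, as well as the need to describe all traces on the central sequence algebra.
The von Neumann algebraic step and the final step via property (SI) follow \cite[Section 5]{SW} and \cite{MS}.

From now on $A$ is separable and simple.
We write $T^+(A)$ for the set of lower semicontinuous traces on $A_+$ that are not $\{0,\infty\}$-valued, and assume that it is non-empty.
Let $A_\omega$ be the norm ultrapower and $F_\omega(A)=(A_\omega\cap A')/(A_\omega\cap A^\perp)$.
An action $\alpha:G\acts A$ induces an action $\tilde\alpha_\omega$ on $F_\omega(A)$.

\begin{definition}[{\cite[Section 1 and Definition 2.1]{SW}}]\label{def:general}
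A sequence $(\tau_n)_n$ of lower semicontinuous traces on $A$ induces the \emph{generalized limit trace}
\[
\tau([(x_n)_n])=\sup_{\e>0}\lim_{n\to\omega}\tau_n((x_n-\e)_+)
\]
on $(A_\omega)_+$, which is again lower semicontinuous.
Call $(\tau,b)$ a \emph{finite pair} if $b\in A_+$ and $\tau(b)<\infty$.
In this case $\tau_b(x)=\tau(bx)$ defines a bounded trace on $F_\omega(A)$.
Let $\cJ_A$ be the ideal of those $x\in F_\omega(A)$ with $\tau_b(x^*x)=0$ for all finite pairs.
Put
\[
M=F_\omega(A)/\cJ_A,
\]
and let $\beta:G\acts M$ be the action induced by $\alpha$.\footnote{These are denoted by $A^\omega\cap A'$ and $\alpha^\omega$ in \cite{SW}.}
Then $\alpha$ has \emph{equivariant uniform property Gamma} if, for each $k$, there are pairwise orthogonal projections $p_1,\dots,p_k\in M^\beta$ with $\tau_b(p_j)=\frac1k\tau(b)$ for all finite pairs and all $j\leq k$.
\end{definition}

We first describe $M$ more concretely; cf.\ \cite[Section 2]{SzaboSI}.
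Let $\cP(A)$ be the Pedersen ideal.
If $b,c\in\cP(A)_+$ are non-zero, then $c\leq\sum_iv_i^*bv_i$ for finitely many $v_i\in A$, by simplicity.
With $C=\sum_i\|v_i\|^2$, the trace identity gives
\begin{equation}\label{eq:compare}
\sigma(c)\leq C\sigma(b)\quad\text{and}\quad\tau(cx)\leq C\tau(bx)
\end{equation}
for all $\sigma\in T^+(A)$, all generalized limit traces $\tau$ and all $x\in(A_\omega\cap A')_+$.
Fix a non-zero $a\in\cP(A)_+$ and put
\[
K=\{\sigma\in T^+(A)\mid\sigma(a)=1\},\qquad\|x\|_a=\sup_{\sigma\in K}\sigma(ax^*x)^{1/2}\quad(x\in A).
\]
The set $K$ is non-empty and convex.

\begin{lemma}\label{lem:concrete}
Let $(x_n)_n$ be a bounded sequence that represents $x\in F_\omega(A)$.
\begin{enumerate}
\item If $\tau$ is induced by a sequence $(\sigma_n)_n$ in $K$ and $b\in\cP(A)_+$, then $\tau(b)=\lim_{n\to\omega}\sigma_n(b)$ and $\tau_b(x)=\lim_{n\to\omega}\sigma_n(bx_n)$.
\item If $(\tau,b)$ is a finite pair with $\tau(b)>0$, then $\tau$ is a positive multiple of a trace as in \textup{(1)}.
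\item We have $x\in\cJ_A$ if and only if $\lim_{n\to\omega}\|x_n\|_a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $0\leq d\leq b$, then $0\leq d-(d-\e)_+\leq\e^{1/2}d^{1/2}\leq\e^{1/2}b^{1/2}$.
Since $b^{1/2}\in\cP(A)$, \eqref{eq:compare} shows that $\sigma((d-\e)_+)\to\sigma(d)$ as $\e\to0$, uniformly in $d$ and in $\sigma\in K$.
By linearity we may assume that the $x_n$ are positive contractions.
Now take $d=b$ and $d=b^{1/2}x_nb^{1/2}$.

(2) Let $\tau$ be induced by $(\tau_n)_n$.
For small $\e>0$ we have $0<\lim_{n\to\omega}\tau_n((b-\e)_+)<\infty$.
So $\tau_n\in T^+(A)$ for $\omega$-almost all $n$, and $0<\lim_{n\to\omega}\tau_n(a)<\infty$ by \eqref{eq:compare}.
Take $\sigma_n=\tau_n/\tau_n(a)$.

(3) By (1), the limit vanishes exactly when $\tau_a(x^*x)=0$ for all $\tau$ induced by sequences in $K$.
This holds if $x\in\cJ_A$.
Conversely, if it holds and $(\tau,b)$ is a finite pair with $\tau(b)>0$, then (2) and \eqref{eq:compare} give $\tau((b-\e)_+x^*x)=0$ for all $\e>0$.
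Hence $\tau_b(x^*x)=0$ by lower semicontinuity.
\end{proof}

Let $X\subseteq T(M)$ be the weak-$*$ closure of the set of all $\tau_a$, where $\tau$ is induced by a sequence in $K$.
By Lemma \ref{lem:concrete}, $X$ is compact and convex, and $\|\cdot\|_{2,X}$ is a norm on $M$ given by
\begin{equation}\label{eq:normX}
\|x\|_{2,X}=\lim_{n\to\omega}\|x_n\|_a.
\end{equation}

\begin{remark}\label{rem:consistent}
Suppose that $T(A)$ is non-empty and compact.
For a limit trace $\tau$ we have $\tau(x^*x)=\lim_n\tau(e_nx^*x)$, where $(e_n)_n$ is an increasing approximate unit.
So there is a canonical equivariant $*$-homomorphism $M\to\Ab\cap A'$, and Definition \ref{def:general} implies the hypothesis of Proposition \ref{prop:reindex}.
Thus Theorems \ref{thm:ltg} and \ref{thm:extension} apply, which extends \cite[Corollary 4.7]{SW} to all countable groups.
If $A$ is unital, we may take $a=1$.
The canonical map is then injective by Lemma \ref{lem:concrete}(3) and surjective by \cite[Propositions 4.5(iii) and 4.6]{KR}.
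With Lemma \ref{lem:concrete}(2), it follows that Definitions \ref{def:A} and \ref{def:general} agree in this case.
\end{remark}

\begin{lemma}\label{lem:GammaX}
If $\alpha$ has equivariant uniform property Gamma, then $\beta$ has property Gamma relative to $X$.
\end{lemma}
\begin{proof}
We reindex as in Proposition \ref{prop:reindex}.
Let $S\subseteq M$ be finite with $1\in S$, and represent each $s\in S$ by a central sequence $(s_n)_n$.
Represent the projections $p_j$ of Definition \ref{def:general} by central sequences $(p_{j,l})_l$ of positive contractions, and let $(d_r)_r$ be dense in $A$.
For fixed $n$, and for $i,j\leq k$, $r\leq n$ and $s\in S$, the quantities
\begin{gather*}
\|p_{i,l}p_{j,l}-\delta_{ij}p_{j,l}\|_a,\qquad
\|\alpha_{g_r}(p_{j,l})-p_{j,l}\|_a,\qquad
\|[p_{j,l},d_r]\|,\\
\|[p_{j,l},s_n]\|,\qquad
\sup_{\sigma\in K}\big|\sigma(as_np_{j,l})-\tfrac1k\sigma(as_n)\big|
\end{gather*}
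tend to $0$ as $l\to\omega$.
For the last one, use Lemma \ref{lem:concrete}(1) and the fact that $as_n$ is a linear combination of elements of $\cP(A)_+$.
Choose $l=l(n)$ so that all of them are below $1/n$.
Then the sequences $(p_{j,l(n)})_n$ represent pairwise orthogonal projections in $M^\beta\cap S'$ that satisfy the required trace identities.
They sum to $1$ because $1\in S$ and $\|\cdot\|_{2,X}$ is a norm.
\end{proof}

We import the following results, in which $\cR$ is the hyperfinite II$_1$ factor, $\cZ$ is the Jiang--Su algebra \cite{JS}, and $Z_{p,q}$ is the dimension drop algebra.
\begin{enumerate}[label=\textup{(R\arabic*)},itemsep=1ex,topsep=1ex]
\item\label{R1} (\cite[Theorem A and Corollary 3.8]{SWmd}, extending \cite{Ocneanu}.)
Let $P$ be a finite von Neumann algebra with separable predual that admits a unital $*$-homomorphism $\cR\to P^\kappa\cap P'$.
For each action $\gamma$ of a countable amenable group on $P$ and each $k$, there is a unital $*$-homomorphism $M_k\to(P^\kappa)^{\gamma^\kappa}$.
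\item\label{R2} (Equivariant property (SI); \cite[Corollary 4.3]{SzaboSI}, with strict comparison supplied by \cite{Rordam}.)
Let $A$ be nuclear and $\cZ$-stable, and let $G$ be amenable.
Let $e,f\in F_\omega(A)^{\tilde\alpha_\omega}$ be positive contractions with $e\in\cJ_A$.
Suppose there is $c>0$ with $\tau_b(f^m)\geq c\,\tau(b)$ for all $m$ and all finite pairs.
Then there is $s\in F_\omega(A)^{\tilde\alpha_\omega}$ with $s^*s=e$ and $fs=s$.
\item\label{R3} (\cite[Proposition 5.1]{RW}.)
Let $F$ be a unital \cstar-algebra, $\phi:M_k\to F$ a c.p.c.\ order zero map, and $s\in F$ an element with $s^*s=1-\phi(1)$ and $\phi(e_{11})s=s$.
Then there is a unital $*$-homomorphism $Z_{k,k+1}\to F$.
\item\label{R4} (\cite[Corollary 3.8]{SzaboSSA}.)
The action $\alpha$ is equivariantly $\cZ$-stable, i.e., cocycle conjugate to $\alpha\otimes\operatorname{id}_\cZ$, if and only if there is a unital $*$-homomorphism $\cZ\to F_\omega(A)^{\tilde\alpha_\omega}$.
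\end{enumerate}

\begin{theorem}\label{thm:Z}
Let $A$ be a separable simple nuclear $\cZ$-stable \cstar-algebra with $T^+(A)\neq\emptyset$, and let $\alpha:G\acts A$ be an action of a countable amenable group.
The following are equivalent:
\begin{enumerate}
\item $\alpha$ has equivariant uniform property Gamma.
\item For each $k\geq2$ there is a unital $*$-homomorphism $M_k\to M^\beta$.
\item $\alpha$ is equivariantly $\cZ$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) asks for a common zero in $M$ of the polynomials
\begin{equation}\label{eq:units}
z_{ij}z_{i'j'}-\delta_{ji'}z_{ij'},\quad z_{ij}^*-z_{ji},\quad 1-\sum_iz_{ii},\quad g\cdot z_{ij}-z_{ij},
\end{equation}
where $i,j,i',j'\leq k$ and $g\in G$.
It is enough to make any finitely many of them arbitrarily small in $\|\cdot\|_{2,X}$ on a tuple of contractions.
This follows from \eqref{eq:normX} and Lemma \ref{lem:test}, with $Y_n$ the set of $k^2$-tuples of contractions in $A$.
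The test functions are the norms of commutators with a dense sequence in $A$, together with the $\|\cdot\|_a$-values of the polynomials \eqref{eq:units}, where $1$ is replaced by the $n$-th term of an approximate unit.

(1)$\Rightarrow$(2):
As $A$ is $\cZ$-stable, \ref{R4} for the trivial group gives a unital copy of $\cZ$ in $F_\omega(A)$.
After reindexation, its image in $M$ commutes with any prescribed separable set.
Put $D_1=\C1$.
Inductively, choose a unital copy $\cZ_n\subseteq M\cap D_n'$ of $\cZ$, and let $D_{n+1}$ be generated by $D_n$ and all $\beta_g(\cZ_n)$.
Given $\tau\in X$, the algebra $P=\pi_\tau^\beta(\bigcup_nD_n)''\subseteq N_\tau$ is invariant and has separable predual.
Each $\pi_\tau^\beta(\cZ_n)''$ is a copy of $\cR$ that commutes with $\pi_\tau^\beta(D_n)$, so these copies define a unital $*$-homomorphism $\cR\to P^\kappa\cap P'$.
By \ref{R1}, the polynomials \eqref{eq:units} have a common zero in $P^\kappa\subseteq N_\tau^\kappa$.
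Lemmas \ref{lem:Kaplansky}, \ref{lem:GammaX} and \ref{lem:minimax} now give approximate zeros with respect to $\|\cdot\|_{2,X}$.

(2)$\Rightarrow$(3):
Put $F=F_\omega(A)^{\tilde\alpha_\omega}$.
We claim that $F\to M^\beta$ is onto.
Lift a contraction $x\in M^\beta$ to a central sequence $(x_n)_n$ of contractions.
Its averages over F{\o}lner sets still lift $x$ and are almost invariant in norm.
Lemma \ref{lem:test}, with test functions $\|[y,d_r]\|$, $\|\alpha_g(y)-y\|$ and $\|y-x_n\|_a$ on contractions $y\in A$, then gives an invariant lift.
Here $(d_r)_r$ is dense in $A$.

Since the cone over $M_k$ is projective \cite{Loring}, the map in (2) lifts to a c.p.c.\ order zero map $\phi:M_k\to F$.
Then $1-\phi(1)\in\cJ_A$, and $\tau_b(\phi(e_{11})^m)=\frac1k\tau(b)$ for all $m$ and all finite pairs, because $\tau_b$ factors through $M$.
By \ref{R2} and \ref{R3}, $Z_{k,k+1}$ maps unitally to $F$ for each $k\geq2$.
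For coprime $p,q\geq2$ we can choose $k$ with $p\mid k$ and $q\mid k+1$, so $Z_{p,q}$ maps unitally to $F$ as well.
As $\cZ$ is an inductive limit of such algebras, the $\e$-test gives a unital $*$-homomorphism $\cZ\to F$.
Now apply \ref{R4}.

(3)$\Rightarrow$(2):
By \ref{R4}, $M^\beta$ contains a unital copy of $\cZ$, on which all traces in $X$ agree.
The tracial weak closure of $\cZ$ is $\cR\supseteq M_k$, so Kaplansky's density theorem gives approximate zeros of \eqref{eq:units} with respect to $\|\cdot\|_{2,X}$.

(2)$\Rightarrow$(1):
Take the images of the diagonal matrix units, and use that $M_k$ has a unique tracial state.
\end{proof}

In view of Remark \ref{rem:consistent}, Corollary \ref{cor:C} is the unital case of this theorem.

\begin{thebibliography}{99}

\bibitem{Brown} N.~P.~Brown, Topological dynamical systems associated to II$_1$-factors, \emph{Adv. Math.} 227 (2011), 1665--1699.

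\bibitem{CCEGSTW} J.~R.~Carri\'on, J.~Castillejos, S.~Evington, J.~Gabe, C.~Schafhauser, A.~Tikuisis, S.~White, Tracially complete \cstar-algebras, arXiv:2310.20594.

\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, W.~Winter, Nuclear dimension of simple \cstar-algebras, \emph{Invent. Math.} 224 (2021), 245--290.

\bibitem{Connes} A.~Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{Fan} K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{Gardella} E.~Gardella, Equivariant $\cZ$-stability for amenable actions, arXiv:2611.00995.

\bibitem{GGKNV} E.~Gardella, S.~Geffen, J.~Kranz, P.~Naryshkin, A.~Vaccaro, Tracially amenable actions and purely infinite crossed products, \emph{Math. Ann.} 390 (2024).

\bibitem{GHV} E.~Gardella, I.~Hirshberg, A.~Vaccaro, Strongly outer actions of amenable groups on $\cZ$-stable nuclear \cstar-algebras, \emph{J. Math. Pures Appl.} 162 (2022), 76--123.

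\bibitem{JS} X.~Jiang, H.~Su, On a simple unital projectionless \cstar-algebra, \emph{Amer. J. Math.} 121 (1999), 359--413.

\bibitem{KR} E.~Kirchberg, M.~R{\o}rdam, Central sequence \cstar-algebras and tensorial absorption of the Jiang--Su algebra, \emph{J. Reine Angew. Math.} 695 (2014), 175--214.

\bibitem{Loring} T.~A.~Loring, \emph{Lifting solutions to perturbing problems in \cstar-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{MS} H.~Matui, Y.~Sato, Strict comparison and $\cZ$-absorption of nuclear \cstar-algebras, \emph{Acta Math.} 209 (2012), 179--196.

\bibitem{Ocneanu} A.~Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{OAI} OpenAI, Equivariant Jiang--Su stability for amenable actions in the unital stably finite case, preprint, October 2026, \texttt{github.com/openai/math}.

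\bibitem{Ozawa} N.~Ozawa, Dixmier approximation and symmetric amenability for \cstar-algebras, \emph{J. Math. Sci. Univ. Tokyo} 20 (2013), 349--374.

\bibitem{Rordam} M.~R{\o}rdam, The stable and the real rank of $\cZ$-absorbing \cstar-algebras, \emph{Internat. J. Math.} 15 (2004), 1065--1084.

\bibitem{RW} M.~R{\o}rdam, W.~Winter, The Jiang--Su algebra revisited, \emph{J. Reine Angew. Math.} 642 (2010), 129--155.

\bibitem{SzaboSSA} G.~Szab\'o, Strongly self-absorbing \cstar-dynamical systems, \emph{Trans. Amer. Math. Soc.} 370 (2018), 99--130.

\bibitem{SzaboSI} G.~Szab\'o, Equivariant property (SI) revisited, \emph{Anal. PDE} 14 (2021), 1199--1232.

\bibitem{SWmd} G.~Szab\'o, L.~Wouters, Dynamical McDuff-type properties for group actions on von Neumann algebras, \emph{J. Inst. Math. Jussieu} 23 (2024); arXiv:2301.11748.

\bibitem{SW} G.~Szab\'o, L.~Wouters, Equivariant property Gamma and the tracial local-to-global principle for \cstar-dynamics, \emph{Anal. PDE} 18 (2025), 1385--1432.

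\end{thebibliography}

\end{document}
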